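\documentclass[a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition*}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Centered representations of polyhedral types]
{Centered representations of polyhedral types.
From the sphere to convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Every polyhedral type has a representative with edges tangent to the unit
sphere whose contact points have their barycenter at the origin (Springborn
2005). We replace the ball by an arbitrary smooth strictly convex body $K$.
The normals at the contact points can always be balanced. The barycenter of
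the contact points themselves can be placed at any interior point $p$ if one
vertex may pass through infinity, and no vertex has to if $p$ lies on a plane
of symmetry of $K$. Without such a hypothesis this fails, even for centrally
symmetric bodies arbitrarily close to the ball. We also show that no
edge-tangent pyramid, except for the tetrahedron, has its center of mass at
the center of the sphere. The last two results answer questions of L\'angi.
\end{abstract}

\maketitle

A convex polyhedron in $\R^3$ {\em midscribes} a convex body $K$ if every
edge contains a point of $K$, its {\em contact point}, and no edge line meets
the interior of $K$. When $K$ is the ball, such polyhedra provide a normal
form for the polyhedral types, that is, for the combinatorial types of convex
3-dimensional polyhedra:

\begin{theorem}[Koebe~\cite{koebe}, Andreev~\cite{andreev},
Thurston~\cite{thurston}, Brightwell and Scheinerman~\cite{bs},
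Schramm~\cite{schramm}, Springborn~\cite{springborn}]\label{thm:known}
Each polyhedral type has a representative that midscribes the unit ball, and
any two are related by a projective transformation preserving the ball. Up to
isometry, exactly one of them has the origin as the barycenter of its contact
points.
\end{theorem}

The last assertion is stated in Ziegler~\cite[p.~118]{ziegler}. It follows
from {\em Springborn's lemma}~\cite[Lemma~1]{springborn}: three or more
distinct points of $S^2$ can be moved by a M\"obius transformation so that
their sum is zero, and the resulting configuration is unique up to isometry.

Call a convex body an {\em egg} if it is strictly convex and has a unique
outer unit normal $n(x)$ at every boundary point $x$. Schramm~\cite{schramm}
proved that every type has a representative midscribing any given egg.
L\'angi~\cite{langi} showed that, for the ball, the existence statement of
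Theorem~\ref{thm:known} holds with several other centers, among them the
centers of mass of the vertices, of the edges and of the surface. He asked
whether it holds with the center of mass of the solid polyhedron, and whether
the ball may be replaced by a centrally symmetric egg.

In this article we extend the existence statement to all eggs and show where
the extension has to stop. We identify $\R^3$ with the hyperplane $X_0=1$ in
$\R^4$, and polyhedra with the cones over them.

\begin{definition*}
A {\em cage} of type $\cP$ around an egg $K$ is a pointed $4$-dimensional
polyhedral cone, with face lattice identified with that of $\cP$, such that
every edge $e$ (a $2$-dimensional face of the cone) contains a point
$x_e\in K$ and its linear span misses the interior of $K$. A vertex (an
extreme ray) is {\em finite} if $X_0>0$ on it.
\end{definition*}

The cages with only finite vertices are the convex polyhedra midscribing $K$.
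Any other cage has exactly one vertex that is not finite, because such
vertices induce a connected subgraph, while every edge has a finite end.

\begin{theorem}\label{thm:main}
Let $K$ be an egg, $p$ an interior point of $K$, and $\cP$ a polyhedral type.
\begin{enumerate}
\item[(i)] Some convex polyhedron of type $\cP$ midscribes $K$ with
$\sum_e n(x_e)=0$. Any oriented tangent line of $K$ can be prescribed as the
line of a given directed edge.
\item[(ii)] Some cage of type $\cP$ around $K$ has $p$ as the barycenter of
its contact points.
\item[(iii)] If a shadow boundary $\{x\in\partial K\mid n(x)\cdot u=0\}$,
$u\in S^2$, lies in a plane through $p$, then the cage in {\em(ii)} can be
chosen to be a convex polyhedron.
\end{enumerate}
\end{theorem}

For the ball, (i) is the existence statement of Theorem~\ref{thm:known}, and
the prescribed line accounts for the rotations. Part (iii) applies whenever
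$p$ lies on a plane of symmetry of $K$, and so to every interior point of an
egg of revolution. Its hypothesis cannot be dropped, and central symmetry is
no substitute:

\begin{theorem}\label{thm:counter}
Arbitrarily $C^\infty$-close to the unit ball there are eggs $K=-K$ with the
following property. For some polyhedral type, no convex polyhedron of this
type midscribes $K$ with the origin as the barycenter of its contact points.
\end{theorem}

L\'angi's other question, which is motivated by static
equilibria~\cite{balancing}, also has a negative answer.

\begin{theorem}\label{thm:pyramid}
If a pyramid over an $n$-gon, $n\geq4$, midscribes the unit ball, then its
center of mass is not the origin.
\end{theorem}

The proof of Theorem~\ref{thm:main} combines Springborn's lemma with a
rigidity theorem of Liu and Zhou~\cite{liuzhou} and a degree argument.
Topological centering arguments go back to Hersch~\cite{hersch}; for the
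centering of densities on the sphere see also Baden, Crane and
Kazhdan~\cite{bck}. Theorem~\ref{thm:counter} comes from a random
perturbation of the Ford circle packing.

We claim no uniqueness in Theorem~\ref{thm:main}. We do not characterize the
pairs $(K,p)$ for which the conclusion of (iii) holds, nor the types for which
the conclusion of Theorem~\ref{thm:pyramid} holds.

\section*{Cages.}

Let $\cP$ have $m\geq 6$ edges. For $x\in\partial K$, let $s_x$ be the linear
form on $\R^4$ with $s_x(y)=n(x)\cdot(y-x)$ for $y\in\R^3$. The first lemma
relates cages to the packings used in~\cite{liuzhou}.

\begin{lemma}\label{lem:caps}
Let linear forms $\ell_f$ be indexed by the faces of $\cP$, and call
$K\cap\{\ell_f\geq0\}$ the {\em cap} of $f$. The inequalities $\ell_f\leq0$
define the faces of a cage $C$ of type $\cP$ if and only if
\begin{enumerate}
\item[(a)] each plane $\ell_f=0$ meets the interior of $K$, and no two forms
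are positive at the same point of $K$;
\item[(b)] the caps of adjacent faces meet;
\item[(c)] the forms of the faces around any vertex have a common zero
$X\neq0$.
\end{enumerate}
In this case only the caps of adjacent faces meet, and $s_{x_e}$ is a positive
combination of the forms of the two faces at $e$.
\end{lemma}

\begin{proof}
Let $C$ be a cage. A contact point is not a vertex, for otherwise all edges at
that vertex would lie in one tangent plane. So the plane of a face $f$
contains three points of $K$ and meets the interior. Its intersection with $K$
is supported by every edge line of $f$ and hence lies in $f$. The barycenter
$o$ of the contact points is interior to both $K$ and $C$. If two forms were
positive at $x\in K$, the segment from $o$ to $x$ would leave $C$ through both
faces at once. Then an edge would contain an interior point of $K$. This
proves (a), and (b), (c) are clear.

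Conversely, assume (a)--(c), and suppose two caps meet. By (a) and the minimax
theorem, a positive combination of their forms is $\leq0$ on $K$. It is not
the zero form, since there is a third cap. So the two caps meet in a single
point $x$, both forms vanish there, and the combination is a positive multiple
of $s_x$. On the tangent plane at $x$ the two forms are nonzero and of
opposite sign. Hence no third cap contains $x$.

It follows that $C$ is $4$-dimensional, that every $\ell_f$ defines a facet,
and that every contact of two caps is a relative interior point of a
$2$-dimensional face tangent to $K$. By (b), each facet has at least three such
faces, so $C$ is pointed. The graph of the polar polytope thus contains the
dual graph of $\cP$ as a spanning subgraph. A 3-connected planar graph has
only one embedding in the sphere, so any further edges would subdivide faces
of the dual type. By (c) the pieces would be coplanar, which is impossible.
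\end{proof}

The $\ell_f$ generate a cage of the dual type around the polar body, with
contact points $s_{x_e}$. We call it the {\em polar cage}. We topologize cages
by their forms, scaled to unit length. The next lemma uses a standard argument
for degenerating packings, compare~\cite{liuzhou}.

\begin{lemma}\label{lem:compact}
Let $C_j$ be cages of type $\cP$ around eggs $K_j$ that converge to an egg $K$
in the Hausdorff metric. Then a subsequence either converges to a cage around
$K$, or it {\em collapses} to a point $q\in\partial K$: all but at most two
caps shrink to $q$, and all but at most one contact point converge to $q$. If,
in the second case, some $x_e$ has a limit other than $q$, then all vertices
not on $e$ converge to $q$ and are eventually finite.
\end{lemma}

\begin{proof}
We may assume that the forms and the contact points converge. The limit forms
satisfy (b), (c) and the second half of (a). Call a face small if its limit
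form is $\leq0$ on $K$, so that its limit cap is a point. If no face is small,
(a) holds and Lemma~\ref{lem:caps} applies.

Otherwise let $S$ be a maximal connected set of small faces. Their caps are
one and the same point $q$, which lies in the caps of all faces adjacent to
$S$. As in the previous proof, there are at most two of these. Since the dual
graph is 3-connected, all other faces belong to $S$.

For the last claim, note that the polar cages collapse to $s_q$. The two
exceptional polar caps belong to the ends of $e$. For every other vertex, the
limit vector lies in the cone over $K$ and is annihilated by $s_q$, so it is a
positive multiple of $q$.
\end{proof}

A {\em frame} is an orthonormal pair of vectors in $\R^3$. The frames form a
manifold $\mathcal F\cong SO(3)$. For an edge $e$ directed towards the vertex
$v$, write $X_v=\alpha(1,x_e)+\alpha'(0,t_e)$ with $|t_e|=1$ and $\alpha'>0$,
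and let $\pi_e=(n(x_e),t_e)\in\mathcal F$. For any edge $e'$ we have
$s_{x_{e'}}(X_v)\leq0$, strictly if $v\notin e'$. If $v$ is not finite, then
$\alpha\leq0$, and therefore
\begin{equation}\label{eq:far}
n(x_{e'})\cdot t_e\leq0\quad\text{for all $e'$, strictly if $v\notin e'$.}
\end{equation}

\section*{Proof of Theorem~\ref{thm:main}.}

Call an egg {\em regular} if its boundary is $C^\infty$ and positively curved.
Orient $\cP$, and consider in this section only cages whose identification
with $\cP$ preserves orientation. We use the following result of Liu and
Zhou~\cite[Theorem~0.2]{liuzhou}.

{\em Fix three consecutive edges of a face of $\cP$. For any three distinct
boundary points of a regular egg, exactly one cage of type $\cP$ touches the
egg with these edges in these points.}

By means of the three normals, the cages around any regular egg are thus
parametrized by the manifold $M$ of triples of distinct points in $S^2$. By
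uniqueness and Lemma~\ref{lem:compact}, the cage depends continuously on the
triple and on the egg. For the ball, the group $\mathrm{PSL}(2,\C)$ acts
simply transitively on the cages. Put
\[
\nu=\frac1m\sum_e n(x_e),\qquad \beta=\frac1m\sum_e x_e .
\]
For $x\in\partial K$, let $x^*$ be the other end of the chord from $x$ through
$p$, and write $p=x+\sigma(x)(x^*-x)$. Thus $\sigma(x^*)=1-\sigma(x)$.
Consider the condition
\begin{equation}\label{eq:ratio}
1/m<\sigma(x)<1-1/m .
\end{equation}
If cages with $\beta=p$ collapse to $q$, then $p=\frac{m-1}{m}q+\frac1m q^*$,
and every contact point tends to $q$ or $q^*$. Both points
violate~\eqref{eq:ratio}.

The degree of a map $M\to\R^3\times\mathcal F$ over a point is defined if the
preimage is compact. It does not change under deformations during which the
preimages stay in a compact set.

\begin{lemma}\label{lem:degree}
Let $K$ be regular, $e$ a directed edge, and $R=(n(x_0),t)$ a frame. Then
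$(\nu,\pi_e)$ has degree $\pm1$ over $(0,R)$. If $x_0$
satisfies~\eqref{eq:ratio}, then $(\beta,\pi_e)$ has degree $\pm1$ over
$(p,R)$. The maps $\pi_e:M\to\mathcal F$ for different $e$ are homotopic.
\end{lemma}

\begin{proof}
Deform $K$ into the unit ball through Minkowski combinations, keeping $R$
fixed. In the second case move $p$ to $0$ at the same time, preserving
\eqref{eq:ratio}. This can be done by moving $x_0^*$ and $\sigma(x_0)$
independently. No collapse occurs: in the first case it would give
$|\nu|\geq(m-2)/m$ in the limit, and in the second case it would contradict
\eqref{eq:ratio}. So we may assume that $K$ is the ball, $p=0$ and
$\beta=\nu$.

By Springborn's lemma, $(0,R)$ has exactly one preimage. There, the
infinitesimal M\"obius transformation $x\mapsto a-(a\cdot x)x$ changes
$a\cdot\beta$ at the rate $\frac1m\sum_e(|a|^2-(a\cdot x_e)^2)$, which is
positive for $a\neq0$. Rotations preserve $\beta=0$ and act simply
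transitively on frames. So the map is a local diffeomorphism at this point.

Finally, for the ball the map $\pi_e^{-1}\pi_{e'}:M\to SO(3)$ is invariant
under rotations. It factors through the contractible space
$SO(3)\backslash\mathrm{PSL}(2,\C)=H^3$ and is therefore null-homotopic.
\end{proof}

Now let $K$ be any egg, and choose regular eggs $K_j\to K$.

\medskip
{\em Parts} (i) {\em and} (ii). By Lemma~\ref{lem:degree} there are cages
around $K_j$ with $\nu=0$ and any prescribed frame $\pi_e$. They cannot
collapse, so a subsequence converges to such a cage around $K$. By
\eqref{eq:far} all its vertices are finite. This proves (i). For (ii), choose
$x_0$ with $\sigma(x_0)=1/2$ and argue in the same way with $\beta=p$ and a
frame at $x_0$.

\medskip
{\em Part} (iii). The shadow boundary $\Gamma$ is a simple closed curve. So it
is the whole intersection of $\partial K$ with the given plane, and the sign
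of $n(x)\cdot u$ tells on which side of the plane $x$ lies. Let $Z$ be the set
of cages around $K$ with $\beta=p$, and suppose that none is a polyhedron.
Then $Z$ is the disjoint union of the closed sets $Z_v$ on which $v$ is not
finite. By~\eqref{eq:far},
\begin{equation}\label{eq:nou}
\text{no cage in $Z_v$ has an edge at $v$ with direction $\pm u$.}
\end{equation}

We use local degrees. Let $Z'$ be either $Z$, or the part of $Z$ where $\pi_e$
lies on a given path of frames. Let $Y$ be compact and open in $Z'$. Choose an
open neighborhood $\mathcal N$ of $Y$ in the space of families of forms, so
small that $\overline{\mathcal N}\cap Z'=Y$ and that all its planes meet a
fixed compact subset of the interior of $K$. Consider cages around $K_j$ that
lie in $\overline{\mathcal N}$ and satisfy the conditions defining $Z'$. By
Lemma~\ref{lem:compact} they can accumulate only at $Y$. So for large $j$ the
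degree $d(Y)$ of $(\beta,\pi_e)$ for $K_j$, restricted to $\mathcal N$, is
defined over $(p,R)$ for all frames $R$ under consideration. It is independent
of $R$, and it vanishes if one of these frames is not attained on $Y$.

Suppose first that~\eqref{eq:ratio} holds on all of $\partial K$. Then no
collapse is possible and the sets $Z_v$ are compact. Since the maps $\pi_e$
are homotopic, $d(Z_v)$ does not depend on $e$. Choosing $e$ at $v$ and $R$
with second vector $u$, we get $d(Z_v)=0$ from~\eqref{eq:nou}. But
$\sum_v d(Z_v)=\pm1$ by Lemma~\ref{lem:degree}, a contradiction.

Otherwise, choose $x_0\in\Gamma$ with $\sigma(x_0)=1/2$, and a path in
$\partial K$ from $x_0$ that ends at the first point $x_1$
violating~\eqref{eq:ratio}. After applying $*$ to the path if necessary,
$\sigma(x_1)=1-1/m$. Lift it to a path of frames from $R_0=(n(x_0),u)$ to some
$R_1$, and fix $e$. Let $Y\subset Z'$ consist of the cages whose non-finite
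vertex is not on $e$. This set is open and closed in $Z'$.

It is also compact. Indeed, if a sequence in $Z'$ collapses to $q$, then $x_e$
does not tend to $q$, because $\sigma\neq1/m$ on the path. So by
Lemma~\ref{lem:compact} the sequence leaves $Y$.

By~\eqref{eq:nou}, all cages of $Z$ with frame $R_0$ belong to $Y$. Hence
$d(Y)=\pm1$ by Lemma~\ref{lem:degree}. But no cage of $Z$ has frame $R_1$,
since the other $m-1$ contact points would have the boundary point $x_1^*$ as
their barycenter. Hence $d(Y)=0$. This contradiction proves
Theorem~\ref{thm:main}.

\section*{Proof of Theorem~\ref{thm:counter}.}

We first construct a type with a vertex $v$, and an egg, such that balancing
certain edges at $v$ forces $v$ beyond infinity. Then we add vertices so that
almost all contact points cluster at the contact points of these edges. The
symbols $\lesssim$, $\gtrsim$, $\asymp$ hide absolute constants.

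Write $\R^3=\C\times\R$. For complex numbers let
\[
[a,b]=\Im\bar ab,\qquad a\cdot b=\Re\bar ab,\qquad k_a=|a|^2,\qquad
\omega_a=a^2/k_a .
\]
We regard $\omega_a$ as a point on the equator of $S^2$. Consider the moves
$\mathsf L:(a,b)\mapsto(a,a+b)$ and $\mathsf R:(a,b)\mapsto(a+b,b)$, and the
$2^D$ words made of $D$ blocks $\mathsf{LR}$ or $\mathsf{RL}$ and a final
block $\mathsf{LR}$. Starting from $(1,i)$ and reading a word from left to
right, we get pairs $(a_j,b_j)$, $0\leq j\leq 2D+2$, with $[a_j,b_j]=1$. Put
$c_j=a_j+b_j$. If $(a,b)$ is the last pair, call $c=a+b$ the {\em tip} of the
word. Different words have different tips.

No letter occurs three times in a row. Hence the ratio of the $\ell^1$-norms
of $a_j$ and $b_j$ lies in $[1/3,3]$, and each move multiplies the
$\ell^1$-norm of $c_j$ by a factor in $[5/4,7/4]$. Since the last move is
$\mathsf R$, also $k_a-k_b\gtrsim k_c$.

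Let $A$ be a set of $N\geq3$ tips. The type $\cP_A$ arises from a tetrahedron
with vertices $v,1,i,1+i$ by stacking, for all words with tips in $A$, the
vertices $c_j$ on the triangles $v,a_j,b_j$ and the vertices $ic_j$ on the
triangles $v,ia_j,ib_j$. Here $\xi$ and $-\xi$ name the same vertex, and no
vertex is added twice. Let $\langle X,X\rangle=-X_0^2+X_1^2+X_2^2+X_3^2$. The
vectors
\[
X_v=(0,0,1),\qquad X_\xi=(k_\xi,\xi^2,-1)\ \in\ \R\times\C\times\R
\]
satisfy $\langle X,X\rangle=1$, $\langle X_v,X_\xi\rangle=-1$ and
$\langle X_\xi,X_{\xi'}\rangle=1-2[\xi,\xi']^2$. Their circles on $S^2$ are
the equator and Ford circles. They span a cage of type $\cP_A$ around the
ball, the {\em model}. Its contact points are $\omega_\xi$ on the edges $v\xi$
and
\[
y_{ab}=\frac{(a^2+b^2,\,-2)}{k_a+k_b}
\]
on the other edges $ab$. Note that $\omega_{i\xi}=-\omega_\xi$.

Let $g$ be a smooth even function on $S^2$, and let $K_\eps$ have support
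function $1+\eps g$. For small $\eps$ this is a regular, centrally symmetric
egg. For an edge $ab$ with $[a,b]=1$ put
\[
\mu_{ab}=\tfrac14(k_b-k_a)\big(k_ag(\omega_a)-k_bg(\omega_b)\big)
-\tfrac14(k_a+k_b)^2g(y_{ab}),
\]
and consider the linear system for $z_\xi=-z_{-\xi}\in\C$,
\begin{equation}\label{eq:linear}
[z_a,b]+[a,z_b]=\mu_{ab}.
\end{equation}
It is solved by $z_1=\frac12\mu_{1,i}$, $z_i=\frac i2\mu_{1,i}$ and the
recursion
\begin{equation}\label{eq:rec}
z_c=z_a+z_b+(\mu_{cb}-\mu_{ab})\,a+(\mu_{ac}-\mu_{ab})\,b,\qquad c=a+b .
\end{equation}
The general solution is $z_\xi+i\alpha\xi+w\bar\xi$ with $\alpha\in\R$,
$w\in\C$. With longitude $\phi$ and latitude $\theta$, define
\[
\psi_\xi=2[\xi,z_\xi]/k_\xi,\qquad \Delta_c=\psi_c-\psi_{ic},\qquad
\eta_c=\partial_\phi\partial_\theta g(\omega_c).
\]
Let $\Pi$ be the orthogonal projection of $\R^A$ onto the orthogonal
complement of the two vectors $(\Re\omega_c)$ and $(\Im\omega_c)$. Define the
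quadratic form
\[
Q(g)=\sum_{c\in A}(\Pi\Delta)_c\,\eta_c .
\]

\begin{lemma}\label{lem:perturb}
Suppose $Q(g\circ U)>0$ for all $U\in O(3)$, and let $\eps>0$ be small. Then
$X_0<0$ at the vertex $v$ of every cage of type $\cP_A$ around $K_\eps$ that
satisfies
\begin{equation}\label{eq:balance}
\sum_{c\in A\cup iA}x_{vc}=0 .
\end{equation}
\end{lemma}

\begin{proof}
As $\eps\to0$, such cages cannot collapse. Any limit is a cage around the ball
satisfying~\eqref{eq:balance}. It is a M\"obius image of the model, and by
Springborn's lemma an image under $O(3)$. After replacing $g$ by some
$g\circ U$, we may therefore assume that the cage is close to the model, and
that its vertices, scaled to $\langle X,X\rangle=1$, are
\[
X_v=(\tau,0,\sqrt{1+\tau^2}),\qquad
X_\xi=(X_{\xi,0},\zeta_\xi^2,X_{\xi,3}),\qquad
\zeta_\xi\approx\xi,\quad\zeta_1\in\R .
\]
(The $\zeta_\xi$ are spinor coordinates for horocycles, and $[\zeta_a,\zeta_b]$
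is essentially Penner's lambda length~\cite{penner}.) If there are $V$
vertices, we have $3V-3$ unknowns. They are subject to $3V-6$ tangency
conditions and the three equations~\eqref{eq:balance}, all smooth in the
unknowns, $\eps$ and $U$. We linearize at the model, writing a dot for
$d/d\eps$.

Let $\gamma(\phi,\tau,\eps)$ be the point of longitude $\phi$ on the curve
along which lines through $X_v$ touch $K_\eps$. Then
$x_{v\xi}=\gamma(\phi_\xi,\tau,\eps)$ with $\phi_\xi=2\arg\zeta_\xi$, and
\begin{equation}\label{eq:gamma}
\begin{gathered}
\gamma(\phi+\pi,0,\eps)=-\gamma(\phi,0,\eps),\qquad
\gamma(\phi,\tau,0)=(e^{i\phi},\tau)+O(\tau^2),\\
\gamma_3(\phi,0,\eps)=\eps\,\partial_\theta g(e^{i\phi},0)+O(\eps^2).
\end{gathered}
\end{equation}
So~\eqref{eq:balance} linearizes to
\begin{equation}\label{eq:linbal}
\dot\tau=0,\qquad\sum_{c\in A}(\dot\phi_c-\dot\phi_{ic})\,\omega_c=0 .
\end{equation}

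Consider an edge $ab$ with model contact point $y$, allowing $a=v$ with
$k_v=0$. To first order, tangency means that its line has distance
$1+\eps g(y)$ from the origin. In the model, $X_a+X_b=(k_a+k_b)(1,y)$.
Evaluating $\langle X_a+X_b,X_a+X_b\rangle$ gives
\begin{equation}\label{eq:tangent}
\langle X_a,X_b\rangle=-1+\eps(k_a+k_b)^2g(y)+O(\eps^2).
\end{equation}
For the edges at $v$ this says, to first order,
\[
X_{\xi,3}=-1+\eps k_\xi^2g(\omega_\xi),\qquad\text{and hence}\qquad
X_{\xi,0}=|\zeta_\xi|^2\big(1-\eps g(\omega_\xi)\big).
\]
Insert this in~\eqref{eq:tangent} for the other edges, and use
$\zeta_a^2\cdot\zeta_b^2=|\zeta_a\zeta_b|^2-2[\zeta_a,\zeta_b]^2$. The result
is that $\dot\zeta$ solves~\eqref{eq:linear}. Thus
$\dot\phi_\xi=\psi_\xi+2\alpha+2\Im(w\bar\omega_\xi)$.

The $\omega_c$ are not all parallel, so~\eqref{eq:linbal} determines $w$ and
gives $\dot\phi_c-\dot\phi_{ic}=(\Pi\Delta)_c$. The condition $\zeta_1\in\R$
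determines $\alpha$. In particular, the linearized system has a unique
solution. By the implicit function theorem, the cages in question belong to
one family that is smooth in $(\eps,U)$. By~\eqref{eq:gamma} and $\dot\tau=0$,
the third coordinate of~\eqref{eq:balance} reads
\[
2N\tau+\eps^2Q(g\circ U)=O(\eps^3),
\]
uniformly in $U$. Hence $\tau<0$.
\end{proof}

\begin{lemma}\label{lem:random}
If $D$ is large, there are a set $A$ of tips and a smooth even function $g$
such that $Q(g\circ U)>0$ for all $U\in O(3)$.
\end{lemma}

\begin{proof}
{\em Coefficients.} Let $c=a+b$ be a tip. By~\eqref{eq:rec},
$\psi_c=\sum_y q_y\,g(y)$, where $y$ runs over points of the equator and the
contact points of the edges of the triangles $a_jb_jc_j$. The term added in
step $j$ enters $z_c$ with a multiplicity $\lesssim|c|/|c_j|$, and
$|[c,a_j]|,|[c,b_j]|\lesssim|c|/|c_j|$. Indeed, all three numbers are
coefficients of $c$ in bases from the first quadrant. The coefficients of $g$
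in the $\mu$'s of step $j$ are $\lesssim k_{c_j}^2$. The value $g(y_{ac})$
occurs only in the last step. Therefore
\begin{equation}\label{eq:coeff}
\sum_y|q_y|\lesssim\sum_jk_{c_j}\lesssim k_c,\qquad
q_{y_{ac}}=-\frac{(k_a+k_c)^2}{2k_c}.
\end{equation}

{\em Distances.} For an edge $a'b'$ one computes
\[
|y_{a'b'}-\omega_\xi|^2=\frac{4([a',\xi]^2+[b',\xi]^2)}{k_\xi(k_{a'}+k_{b'})},
\qquad
|\omega_\xi-\omega_{\xi'}|^2=\frac{4[\xi,\xi']^2}{k_\xi k_{\xi'}} .
\]
Let $d_c=|y_{ac}-\omega_c|$, so that $d_c^2=4/(k_c(k_a+k_c))$. Apply the
formulas with $\xi=c$ and $\xi=ic$, and recall that the brackets are integers
and that $k_a-k_b\gtrsim k_c$. This gives an absolute constant $\delta>0$ such
that the following points have squared distance at least $(1+2\delta)d_c^2$
from $\omega_c$:
\begin{itemize}
\item the points $\pm y_{a'b'}$ for the edges of the triangles $a_jb_jc_j$,
except for $y_{ac}$ itself;
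\item the points $\pm\omega_{c'}$ for the tips $c'\neq c$ with
$k_{c'}\leq k_c$.
\end{itemize}

{\em The random function.} There is a smooth positive definite function
$F(|x|^2)$ on $\R^3$ with $F(t)=0$ for $t\geq1+\delta$ and $F''(1)<0$. To see
this, let $B$ be the convolution square of a nonnegative radial bump function
with small support, and let $\lambda$ be the uniform probability measure on
$S^2$. The function $B-B*\lambda=F(|x|^2)$ has nonnegative Fourier transform.
Since $F(1)<0$ and $F$ vanishes beyond $1+\delta$, we have $F''<0$ somewhere
in between. Rescale so that this happens at $1$.

The numbers $\log d_c$ lie in an interval of length $\lesssim D$. By the
pigeonhole principle there are a number $r\leq1$ with $\log(1/r)\lesssim D$
and a set $A$ of $N\gtrsim2^D/D$ tips for which $d_c/r$ is so close to $1$
that
\[
F''(d_c^2/r^2)\leq\tfrac12F''(1),\qquad(1+2\delta)d_c^2>(1+\delta)r^2 .
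\]
In particular $k_c\asymp1/r$ on $A$. Let $g$ be the centered Gaussian field on
$S^2$ with covariance
\[
\E\,g(x)g(y)=F(|x-y|^2/r^2)+F(|x+y|^2/r^2).
\]
It is almost surely smooth and even, and its law is $O(3)$-invariant.

{\em Mean and variance.} By the distance bounds, the $\eta_c$, $c\in A$, are
independent. They have a common variance $\rho^2\lesssim r^{-4}$.
By~\eqref{eq:coeff}, $\E|\Delta|^2\lesssim Nr^{-2}$. Differentiating the
covariance gives
\[
\E\,g(y)\eta_c=\frac4{r^4}\,y_3\,(y\cdot i\omega_c)
\big(F''(|y-\omega_c|^2/r^2)+F''(|y+\omega_c|^2/r^2)\big).
\]
This vanishes for $y$ on the equator. So by the distance bounds, only
$y=y_{ac}$ contributes to $\E\,\psi_c\eta_c$. For this point,
\[
y_3=-\frac2{k_a+k_c},\qquad y\cdot i\omega_c=-\frac{2\,a\cdot c}{k_c(k_a+k_c)} .
\]
Since $\eta_{ic}=-\eta_c$, symmetry under the half-turn and~\eqref{eq:coeff}
yield
\[
\E\,\Delta_c\eta_c=2\,\E\,\psi_c\eta_c
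=-\frac{16\,a\cdot c}{k_c^2\,r^4}\,F''(d_c^2/r^2)\gtrsim r^{-3}.
\]
The projection $1-\Pi$ has rank $2$, so $\E|(1-\Pi)\eta|^2=2\rho^2$. By the
Cauchy--Schwarz inequality, inserting $\Pi$ changes
$\E\sum_c\Delta_c\eta_c$ by $\lesssim\sqrt N r^{-3}$. Thus
$\E Q\gtrsim Nr^{-3}$ for large $D$. With $\tilde\Delta=\Pi\Delta$, Wick's
formula and Bessel's inequality give
\[
\operatorname{Var}Q=\rho^2\,\E|\tilde\Delta|^2+
\sum_{c,c'}\E(\tilde\Delta_c\eta_{c'})\,\E(\tilde\Delta_{c'}\eta_c)
\leq2\rho^2\,\E|\tilde\Delta|^2\lesssim Nr^{-6}.
\]

{\em All rotations at once.} For a quadratic form in Gaussian variables, the
probability of deviating from the mean by $t\geq2$ standard deviations is at
most $e^{-C_1t}$, with an absolute constant
$C_1>0$~\cite[Theorem~6.7]{janson}. So for each $U$, the event
$Q(g\circ U)<\frac12\E Q$ has probability at most $e^{-C_2\sqrt N}$, with an
absolute constant $C_2>0$.

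By Sobolev's inequality,
$\E\|g\|_{C^3}^2\lesssim\E\|g\|_{H^5}^2\lesssim r^{-10}$. By~\eqref{eq:coeff},
the function $U\mapsto Q(g\circ U)$ has Lipschitz constant
$\lesssim Nr^{-1}\|g\|_{C^3}^2$. With probability at least $1/2$ this is
$\lesssim Nr^{-11}$. It then suffices to have $Q(g\circ U)\geq\frac12\E Q$ on
an $r^9$-net in $O(3)$. Such a net has $\lesssim r^{-27}=e^{O(D)}$ points,
whereas $N\gtrsim2^D/D$. For large $D$, the union bound shows that $g$ has the
required property with positive probability.
\end{proof}

Fix $A$ and $g$ as in Lemma~\ref{lem:random}, and $K=K_\eps$ with $\eps$ small
as in Lemma~\ref{lem:perturb}. For each $c\in A\cup iA$ choose a face
$v,c,w_0$ of $\cP_A$. These $2N$ faces are distinct. On each of them stack a
chain of vertices $w_1,\dots,w_k$, placing $w_j$ on the triangle
$v,c,w_{j-1}$. Call the resulting type $\cP_k$. We claim that $\cP_k$ has the
property in Theorem~\ref{thm:counter} for all large $k$.

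Suppose that, for infinitely many $k$, a convex polyhedron $P_k$ of type
$\cP_k$ midscribes $K$ with $\beta=0$. The convex hull $P_k'$ of its old
vertices has type $\cP_A$ and midscribes $K$. The $3k$ new contact points of
each chain lie in the cap of the corresponding face of $P_k'$. If a
subsequence of the $P_k'$ collapsed to $q$, at least $2N-2$ chains would
converge to $q$. This would give $(2N-2)|q|\leq2\max_{x\in K}|x|$, which is
false for small $\eps$. So we may assume that $P_k'$ converges to a cage $C$,
and $X_0\geq0$ at its vertex $v$.

By strict convexity and compactness, a cap of diameter at least $h>0$ has
volume bounded below in terms of $h$. Hence only boundedly many caps of $P_k$
are that large. Apply this to the faces $v,w_{j-1},w_j$ and $c,w_{j-1},w_j$.
For all but boundedly many $j$, the contact points of $vw_j$, $cw_j$ and
$w_{j-1}w_j$ lie within $2h$ of each other. The tangent plane at the first of
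them contains $v$, and that at the second contains $c$. But the only point of
$\partial K$ whose tangent plane contains both vertices $v$ and $c$ of $C$ is
$x_{vc}$. Letting $k\to\infty$ and then $h\to0$, we see that the barycenter of
the contact points of the chain tends to $x_{vc}$.

Therefore $C$ satisfies~\eqref{eq:balance}. This contradicts
Lemma~\ref{lem:perturb} and proves Theorem~\ref{thm:counter}.

\section*{Proof of Theorem~\ref{thm:pyramid}.}

Let $s=\sin(\pi/n)$ and $\kappa=\cos(\pi/n)$. The pyramid $P\subset\C\times\R$
with apex $(0,1/s)$ and base vertices $(e^{2\pi ij/n}/\kappa,0)$ midscribes the
unit ball. By Theorem~\ref{thm:known}, every other such pyramid is the image of
$P$ under a projective map that preserves the ball. If this map sends $w$ to
the origin, then $|w|<1$ and $w\cdot x<1$ on $P$, and the image has volume
\[
V(w)=(1-|w|^2)^2\int_P(1-w\cdot x)^{-4}\,dx .
\]
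The gradient at $w=0$ is $4\int_Px\,dx$, as in the classical characterization
of the Santal\'o point. Applying this to the image in place of $P$, we see that
the image has its center of mass at the origin if and only if $w$ is a
critical point of $V$. We show that there is none.

Write $w=(ye^{i\phi},z)$ with $y\geq0$, and $L_j=\kappa-y\cos(\phi-2\pi j/n)$.
The conditions on $w$ are $y^2+z^2<1$, $z<s$ and $L_j>0$. The integral of
$(1-w\cdot x)^{-d-1}$ over a $d$-simplex with vertices $x_i$ is its volume
divided by $\prod_i(1-w\cdot x_i)$. So the integral over $P$ is
$1/(3(s-z))$ times the integral of $(1-w\cdot x)^{-3}$ over the base. The
latter is $(1-y^2)^{-3/2}$ times the area of a projective image of the base.
This image is circumscribed about the unit circle, so its area is the sum of
the tangent lengths $s\sqrt{1-y^2}/L_j$ from its vertices. Hence
\[
V=\frac{s\,(1-y^2-z^2)^2}{3\,(1-y^2)(s-z)}\,S,\qquad S=\sum_j\frac1{L_j}.
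\]

Suppose $w$ is critical. Put $z=s\zeta$ and $W=(1-y^2)/s^2$. The equation
$V_z=0$ says that
\[
W=\zeta(4-3\zeta),\qquad 0<\zeta<1 .
\]
Thus $W\leq4/3$, and $y>0$ because $s^2\leq1/2$. The equation $V_y=0$ becomes
\begin{equation}\label{eq:Vy}
\frac{S_y}{yS}=\frac{2-\zeta}{s^2(1-\zeta)W}.
\end{equation}
Let $x=\kappa/y>\kappa$, and let $T$ be the Chebyshev polynomial of degree
$n$. Since $T(x)-\cos n\phi$ has the zeros $\cos(\phi-2\pi j/n)$,
\begin{equation}\label{eq:S}
S=\frac x\kappa\,\frac{T'(x)}{T(x)-\cos n\phi}.
\end{equation}
The largest zero of $T'$ is $\kappa$. So $V_\phi=0$ forces
$\cos n\phi=\chi=\pm1$. From~\eqref{eq:S} and the identities
$(x^2-1)T''=n^2T-xT'$ and $(x^2-1)T'^2=n^2(T^2-1)$ we get
\[
(\kappa^2-y^2)\frac{S_y}{yS}=-(x^2-1)\frac{xS_x}{S}=1+\frac{\chi n^2x}{T'(x)} .
\]
As $\kappa^2-y^2=s^2(1-\zeta)(3\zeta-1)$, equation~\eqref{eq:Vy} gives
$\chi n^2x/T'(x)=(3\zeta-2)/W$. Squaring,
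\[
x^2W^2=(4-3W)\,\frac{T'(x)^2}{n^4}
=(4-3W)\prod_{j=1}^{n-1}\frac{x^2-\cos^2(j\pi/n)}{\sin^2(j\pi/n)} .
\]
The factors with $j=1$ and $j=n-1$ both equal $x^2W$. Therefore $G(x^2)=1$,
where
\[
G(t)=\Big(4t-\frac{3(t-\kappa^2)}{s^2}\Big)
\prod_{j=2}^{n-2}\frac{t-\cos^2(j\pi/n)}{\sin^2(j\pi/n)} .
\]
Clearly $G(1)=1$. Since $T''(\kappa)=n^2/s^2$, the product equals
$1/(4\kappa^2)$ at $t=\kappa^2$, so $G(\kappa^2)=1$ as well. The set of
$t\geq\kappa^2$ with $G(t)>0$ is an interval. On it all factors are positive,
so $\log G$ is strictly concave and has no third zero. Hence $x=1$.

It follows that $y=\kappa$, $W=1$ and $\zeta=1/3$. Also $\chi=-1$, because $S$
is finite. Now~\eqref{eq:Vy} gives $yS_y/S=5\kappa^2/(2s^2)$,
whereas~\eqref{eq:S} gives
\[
\frac{yS_y}{S}=-1-\frac{T''(1)}{T'(1)}+\frac{T'(1)}2
=-1-\frac{n^2-1}{3}+\frac{n^2}{2}=\frac{n^2-4}6 .
\]
So $(n^2-4)\tan^2(\pi/n)=15$. But the left side equals $12$ for $n=4$, and for
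$n\geq5$ it is less than $25\tan^2(\pi/5)<14$. This contradiction proves
Theorem~\ref{thm:pyramid}.

\begin{thebibliography}{99}

\bibitem{andreev}
E.~M. Andreev.
Convex polyhedra of finite volume in Lobachevskii space.
{\em Mat. Sb. (N.S.)}, 83(125):256--260, 1970.

\bibitem{bck}
A.~Baden, K.~Crane, and M.~Kazhdan.
M\"obius registration.
{\em Computer Graphics Forum}, 37(5):211--220, 2018.

\bibitem{bs}
G.~R. Brightwell and E.~R. Scheinerman.
Representations of planar graphs.
{\em SIAM J. Discrete Math.}, 6:214--229, 1993.

\bibitem{balancing}
G.~Domokos, F.~Kov\'acs, Z.~L\'angi, K.~Reg\H{o}s, and P.~T. Varga.
Balancing polyhedra.
{\em Ars Math. Contemp.}, 19:95--124, 2020.

\bibitem{hersch}
J.~Hersch.
Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques
homog\`enes.
{\em C. R. Acad. Sci. Paris S\'er. A}, 270:1645--1648, 1970.

\bibitem{janson}
S.~Janson.
{\em Gaussian Hilbert Spaces}.
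Cambridge University Press, 1997.

\bibitem{koebe}
P.~Koebe.
Kontaktprobleme der konformen Abbildung.
{\em Ber. S\"achs. Akad. Wiss. Leipzig, Math.-Phys. Kl.}, 88:141--164, 1936.

\bibitem{langi}
Z.~L\'angi.
Centering Koebe polyhedra via M\"obius transformations.
{\em Groups Geom. Dyn.}, 15:197--221, 2021. arXiv:1804.07572.

\bibitem{liuzhou}
J.~Liu and Z.~Zhou.
How many cages midscribe an egg.
{\em Invent. Math.}, 203:655--673, 2016. Numbering as in arXiv:1412.5430.

\bibitem{penner}
R.~C. Penner.
The decorated Teichm\"uller space of punctured surfaces.
{\em Comm. Math. Phys.}, 113:299--339, 1987.

\bibitem{schramm}
O.~Schramm.
How to cage an egg.
{\em Invent. Math.}, 107:543--560, 1992.

\bibitem{springborn}
B.~A. Springborn.
A unique representation of polyhedral types. Centering via M\"obius
transformations.
{\em Math. Z.}, 249:513--517, 2005. arXiv:math/0401005.

\bibitem{thurston}
W.~P. Thurston.
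{\em The Geometry and Topology of Three-Manifolds}.
Lecture notes, Princeton University.

\bibitem{ziegler}
G.~M. Ziegler.
{\em Lectures on Polytopes}.
Springer, 1995.

\end{thebibliography}

\end{document}
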